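# Existence of spiral wave chimeras

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spiral chimera is a rotating spiral wave whose core consists of desynchronized oscillators. We prove that spiral chimeras exist on the plane, for a large class of coupling kernels and small phase lag or shear. We treat the Kuramoto–Shima phase model, the nonlocal complex Ginzburg–Landau equation, and oscillators near a Hopf bifurcation, including FitzHugh–Nagumo. We determine the frequency, the core radius and the exponentially small wavenumber with its prefactor. We also find the exact coupling strength at which ordinary spirals give way to chimeras.

## 1. Introduction

### Previous results

Kuramoto and Shima [KS, SK] discovered spiral chimeras in simulations, and they were later seen in chemical experiments [T]. The paper [SK] derives a self-consistency equation, solves it numerically, and estimates heuristically the coupling strength below which the core desynchronizes.

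Martens, Laing and Strogatz [MLS] expanded that equation formally for a Gaussian kernel and small phase lag $\alpha$. They predicted a frequency shift $\alpha$ and a core radius $2\alpha/\sqrt\pi$. On the sphere and the torus, special kernels reduce the equation to finite dimensions [PA, XKK], but there is no far field. To our knowledge, existence on the plane has not been proved for any kernel.

For diffusive coupling, ordinary spirals were constructed by Kopell and Howard [KH] for small shear $q$, and by Scheel [Sc] near a Hopf bifurcation. Hagan's formal wavenumber law $k\sim Cq^{-1}e^{-\pi/2q}$ [H] was proved by Aguareles, Baldomá and Seara [ABS].

For nonlocal coupling, Jaramillo [J] gives an existence theorem for ordinary spirals, stated without a smallness condition on the shear. It concerns the Bessel kernel in a nearly local regime ($\lambda\gg1$ below). She presents it as a first step towards chimeras and leaves general kernels open. We use no result from [J].

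### Setting

Throughout, $G\ge0$ is a radial, nonincreasing function on $\mathbb R^2$ with $\int G=1$, $G\in L^5$, and all moments finite. This includes the Bessel kernel $K_0(r)/2\pi$ of [SK] and the Gaussian, exponential and top-hat kernels of [MLS]. Let $\gamma_e$ be Euler's constant, and put
$$\hat G(k)=\int G(x)\cos(kx_1)\,dx,\qquad D=\frac14\int|x|^2G,\qquad \log L_G=\frac1{4D}\int|x|^2\log|x|\;G .$$

In each model, an oscillator obeys an ODE driven by a *mean field*, the convolution of $G$ with the oscillators' outputs. Following [SK], a *rotating state* consists of a mean field and a probability law for the oscillator at each point, both depending only on $(r,\theta+\Omega t)$. Each law is transported by the driven ODE, and the mean field is the convolution of $G$ with the expected output. This is an exact solution of the continuum (Vlasov) equation.

An oscillator is *locked* if its law is a point mass. It *drifts* if its phase relative to $\Omega t$ grows linearly in time. A *spiral chimera* has drifting oscillators near the centre and locked oscillators far away.

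### Results

The phase model is
$$\partial_t\phi(x)=\omega-\int G(x-y)\sin\big(\phi(x)-\phi(y)+\alpha\big)\,dy, \tag{1}$$
with mean field $G*e^{i\phi}$.

**Theorem A.** *For all small $\alpha>0$, (1) has a spiral chimera with a $C^1$ mean field $A(r)e^{i(\theta+\Omega t+\Psi(r))}$ such that:*

1. *$A(0)=0$ and $A(r)>0$ for $r>0$. As $r\to\infty$, $\Psi'\to-k$ and $A\to\hat G(k)$. The frequency is $\Omega=\omega-\hat G(k)\sin\alpha$.*
2. *The oscillators drift for $r<r_c$ and are locked for $r\ge r_c$, where $r_c=(1+o(1))\,\alpha\big/\big(\pi\int_0^\infty G(r)\,dr\big)$.*
3. *The wavenumber is*
$$k=\frac{8e^{-\gamma_e}}{L_G\,\alpha}\,e^{-\pi/2\alpha}\,\big(1+O(\sqrt\alpha)\big).$$

For the Gaussian this proves both predictions of [MLS]. For the kernel of [SK] it gives $k\sim\frac4{e\alpha}e^{-\pi/2\alpha}$.

Next consider the nonlocal Ginzburg–Landau equation
$$\partial_tu=u-(1+iq)|u|^2u+\lambda(G*u-u). \tag{2}$$

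**Theorem B.** *Fix $\lambda>0$. For all small $q>0$, (2) has a rotating state with a $C^1$ mean field $A(r)e^{i(\theta+\Omega t+\Psi(r))}$. Here $A$ vanishes only at $0$ and has a positive limit, $\Psi'\to-k$, $\Omega=-q\big(1-\lambda+\lambda\hat G(k)\big)$, and*
$$k=\frac2q\,e^{c_0-\gamma_e}\,e^{-\pi/2q}\big(1+O(\sqrt q)\big), \tag{3}$$
*with $c_0=c_0(G,\lambda)$ given by (6) and (18).*

1. *If $\lambda<1$, the state is a chimera. The oscillators drift for $r<r_c$ and are locked for $r\ge r_c$, where $r_c\sim q\sqrt{1-\lambda}/A_0'(0)$ and $A_0$ is the vortex profile of Theorem 1.*
2. *If $\lambda\ge1$, it is a classical $C^1$ spiral wave. Moreover, for $\lambda\ge1$ and $q^2<3$, every state with a mean field of the form $W(x)e^{i\Omega t}$ is locked everywhere.*

In the notation of [J], $\lambda=\eta/(\varepsilon^2D)$. So the threshold $\lambda=1$ is exactly where the formulas of [J] degenerate.

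Finally we drop the phase symmetry. Consider
$$\partial_tU=F(U,\varepsilon^2)+\varepsilon^2\mathsf M\,(G*U-U),\qquad U\in\mathbb R^2=\mathbb C, \tag{4}$$
where $F$ is smooth and has a nondegenerate supercritical Hopf bifurcation at $0$. Choose linear coordinates and the parameter so that a smooth map $T(\cdot,p)$, with $T(0,p)=0$ and $DT(0,0)=I$, brings $\dot U=F(U,p)$ to the normal form
$$\dot U=(p+i\omega(p))U-(1+iq)|U|^2U+O(|U|^4+|p||U|^3),\qquad\omega(0)\ne0 .$$
Write the real-linear map $\mathsf M$ as $\mathsf MU=\lambda U+\lambda'\bar U$.

**Theorem C.** *Fix a real $\lambda>0$ with $\lambda\ne1$. There is $q_0=q_0(G,\lambda)>0$ such that, if $0<q<q_0$, then for all sufficiently small $\varepsilon$ the system (4) has a rotating state whose mean field $\varepsilon\mathcal W(r,\theta+\Omega t)$ is a one-armed Archimedean spiral. That is,*
$$\sup_s|\mathcal W(r,s)-\mathcal W_\infty(s+\Phi(r))|\to0\quad\text{and}\quad\Phi'(r)\to-k\qquad(r\to\infty),$$
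*where $\varepsilon\mathcal W_\infty(\Omega t-kx_1)$ is the mean field of a nonconstant periodic plane wave and $k$ satisfies (3).*

*If $\lambda>1$, the state is a continuous rotating wave. If $\lambda<1$, it is a chimera: oscillators drift for $r<r_-$ and are locked for $r>r_+$, where $r_\pm\sim q\sqrt{1-\lambda}/A_0'(0)$ as $q\to0$.*

After rescaling, the FitzHugh–Nagumo system of [SK] reads
$$X_t=\beta(X-X^3)-Y+K(G*X-X),\qquad Y_t=X-X_0 .$$
Take $U=X-X_0+i(Y-Y_0)$, where $(X_0,Y_0)$ is the equilibrium, and $\varepsilon^2=\beta(1-3X_0^2)/2$. The standard formula [Ku, §3.5] gives the cubic coefficient $-3\beta/8-i\beta^2/2$. Hence $q=4\beta/3$ and $\lambda=K/(\beta(1-3X_0^2))$. Theorem C applies for small $\beta$, and $\lambda=1$ is the critical coupling proposed in [SK].

We do not prove uniqueness or stability, and we do not treat large $\alpha$ or $q$.

## 2. The self-consistency equation

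We identify functions of $r$ with radial functions on $\mathbb R^2$. Then $G*(ue^{i\theta})=(\mathcal Ku)e^{i\theta}$, where $\mathcal Ku(0)=0$ and
$$\mathcal Ku(x)=\int G(x-y)\,c(x,y)\,u(y)\,dy=\int_0^\infty J(r,s)u(s)\,s\,ds,\qquad c(x,y)=\frac{x\cdot y}{|x||y|},$$
$$J(r,s)=\int_{-\pi/2}^{\pi/2}\big[G(|r-se^{i\theta}|)-G(|r+se^{i\theta}|)\big]\cos\theta\,d\theta .$$
The kernel $J$ is symmetric and nonnegative.

Writing $G$ as a superposition of indicators of discs shows that $\nabla G$ is a measure without atoms, of mass at most $2\pi\int_0^\infty G\,dr<\infty$. So $G*$ maps bounded functions to Lipschitz functions, and bounded continuous functions to $C^1$ functions.

All three theorems rest on the equation
$$W=\mathcal K\,H(W),\qquad H(W)=h(|W|)\,W/|W|,\quad H(0)=0. \tag{5}$$
Here $h=h_{q,\sigma}$ is the mean response of one oscillator to a constant field. The number $q>0$ is given, and $\sigma\in[0,q]$ encodes the unknown frequency. In Sections 2–6, constants are independent of $q$ and $\sigma$. We assume the following.

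**(H1)** $b:[0,2]\to[0,\infty)$ is continuous, concave and nondecreasing, with $b(1)=1$. The functions $b$ and $g$ are real and $C^2$ on $(0,2]$. There $Ab'(A)<b(A)$ and $|b^{(j)}|+A|g^{(j)}|\le CA^{-j}$ for $j\le2$. With $\ell=b'(1)\in[0,1)$, we have $g(1)=0$ and $g'(1)=-(1-\ell)$.

**(H2)** $h$ is continuous in $(A,\sigma)\in[0,2]\times[0,q]$, with $h(0)=0$ and $|h|\le C$. On $[\frac12,2]$ it is $C^2$ in $A$ with $|h''|\le C$. For $0<A\le 2$,
$$\big|h(A)-b(A)-iq\,(g(A)-\sigma)\big|\le CA^{-2}\big(q|1-A|+\sigma\big)^2 .$$

No smoothness is required for $A=O(q)$, which is where oscillators unlock.

**Theorem 1.** *The equation $A_0=\mathcal Kb(A_0)$ has a $C^1$ solution with $A_0'(0)>0$ and $A_0(\infty)=1$, for which*
$$c_0=\lim_{R\to\infty}\Big(\frac1D\int_0^RA_0\,g(A_0)\,r\,dr-\log R\Big) \tag{6}$$
*exists. For small $q$ there are $\sigma\in(0,q)$ and a $C^1$ solution $W=Ae^{i\Psi}$ of (5) such that:*

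1. *$A$ vanishes only at $0$. As $r\to\infty$, $\Psi'\to-k$ and $A\to A_\infty>0$, where $A_\infty=\hat G(k)h(A_\infty)$.*
2. *$k$ satisfies (3).*
3. *If $0<A_c=O(q)$, there is $r_c\sim A_c/A_0'(0)$ with $A<A_c$ for $r<r_c$ and $A>A_c$ for $r>r_c$.*

The spiral differs from the $q=0$ vortex by an unbounded phase, and it approaches a plane wave only at distances of order $e^{\pi/2q}$. We therefore let the phase solve a Riccati equation exactly. The nonlocal effects and the incoherent core then leave a small remainder, which is handled by Schauder's theorem.

We use the weights
$$\langle x\rangle=1+|x|,\qquad\mu_0=e^{-\pi/2q},\qquad\varrho(x)=\min(\langle x\rangle,1/\mu_0).$$
Both $\langle\cdot\rangle$ and $\varrho$ change by at most a factor $\langle x-y\rangle$ between $x$ and $y$. Also $0\le1-c(x,y)\le C\langle x-y\rangle^2\langle x\rangle^{-2}$. Let $X_p$ be the space of continuous real radial functions with $\|u\|_p=\sup\langle r\rangle^p|u|<\infty$.

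## 3. The vortex and its linearization

**Lemma 2.** *There is a solution of $A_0=\mathcal Kb(A_0)$ with $C^{-1}\min(r,1)\le A_0\le1$ and*
$$1-A_0=\frac D{1-\ell}\langle r\rangle^{-2}+O(\langle r\rangle^{-3}).$$

*Proof.* Let $u=r/\sqrt{L^2+r^2}$. The $j$-th derivatives of $ue^{i\theta}$ are $O(L^{-j})$. So the odd function $G*(ue^{i\theta})-ue^{i\theta}$ is $O(L^{-2})$ with gradient $O(L^{-3})$. This gives $\mathcal Ku\ge(1-CL^{-2})u$.

Since $b(A)/A$ is strictly decreasing, $b(u/2)\ge b(\frac12)u$ and $b(\frac12)>\frac12$. Thus $u/2$ is a subsolution for large $L$. Monotone iteration from the supersolution $1$ gives a solution with $u/2\le A_0\le1$.

Taylor expansion of $e^{i\theta}$ gives $\mathcal K1=1-D\langle r\rangle^{-2}+O(\langle r\rangle^{-3})$. Hence $m=\liminf_{r\to\infty}A_0\ge\frac12$ satisfies $m\ge b(m)$, so $m=1$.

For $d=1-A_0$ and $\ell<\ell'<1$, the equation now gives $0\le d\le C\langle r\rangle^{-2}+\ell'G*d$. The Neumann series converges on $X_2$ and $X_3$, because $\int G^{*n}\langle x\rangle^3\le Cn^3$. So $d\in X_2$. Substituting back gives $(I-\ell G*)d=D\langle r\rangle^{-2}+O(\langle r\rangle^{-3})$, and the expansion follows. ∎

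Put $B=b(A_0)$ and $\tau=1/A_0\le C(1+1/r)$. Then $|B-1|\le C\langle r\rangle^{-2}$ and
$$|\tau B-1|+|b'(A_0)-\ell|+|g(A_0)|\le C\tau\langle r\rangle^{-2}.$$
For every $N$ we have $G\langle\cdot\rangle^N\in L^1\cap L^5$, and $|y|^{-3/2}\in L^{5/4}_{\rm loc}$. Hölder's inequality gives
$$\sup_x\int G(x-y)\langle x-y\rangle^N\tau(y)^{3/2}\,dy<\infty. \tag{7}$$
Thus convolution removes a factor $\tau^{3/2}$ and preserves powers of either weight. By continuity of translations, the functions $G*u$ and $\mathcal Ku$ with $|u|\le\tau\langle r\rangle^3$ are locally equicontinuous.

For radial $f$, let $\Phi_f$ be the radial solution of $-D\nabla^2\Phi_f=f$ with $\Phi_f(0)=0$. Define
$$\mathcal L_1a=a-\mathcal K(b'(A_0)a),\qquad \mathcal L_2f=f-\mathcal K(\tau Bf)+A_0\Phi_f-\mathcal K(B\Phi_f).$$
These are the linearizations in amplitude and in phase. Indeed,
$$\mathcal L_2f(r)=\int_0^\infty J(r,s)B(s)\big(\psi(r)-\psi(s)\big)s\,ds,\qquad\psi=\Phi_f+\tau f. \tag{8}$$

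Let $G_1(x)=(2\pi D)^{-1}\int G(y)\log_+(|y|/|x|)\,dy$. It has mass $1$ and all moments finite. Green's formula for circular means gives
$$\Phi-G*\Phi=G_1*(-D\nabla^2\Phi) \tag{9}$$
whenever $\Phi\in C^2$ and $\nabla^2\Phi$ grow at most polynomially. So at infinity $\mathcal L_1$ and $\mathcal L_2$ reduce to
$$\mathcal B_1=I-\ell\,G*,\qquad\mathcal B_2=I-G*+\,G_1* .$$
The symbols $1-\ell\hat G$ and $(1-\hat G)(1+1/(Dk^2))$ are positive, and equal $1-\ell$ and $1$ at $k=0$.

Wiener's lemma with polynomial weights [GRS] states: if $S\in L^1(\langle x\rangle^Ndx)$ and $1+\hat S$ has no zero, then $(I+S*)^{-1}=I+Q*$ with $Q$ in the same space. We apply it to both $\mathcal B_j$ with $N=4$.

**Lemma 3.** *$\mathcal L_1$ and $\mathcal L_2$ are invertible on $X_{-1}$, $X_0$ and $X_{5/2}$. Moreover, for continuous $u$:*

*(a) If $|u|\le\varrho^{-5/2}$, then $|\mathcal L_j^{-1}u|\le C\varrho^{-5/2}$.*

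*(b) If $|u|\le\varrho^{-9/5}$ and $|u'|\le\varrho^{-5/2}$, then $\mathcal Ku-u$, $\mathcal L_1u-(1-\ell)u$ and $\mathcal L_2u-u$ are $O(\varrho^{-5/2})$. The same holds with $\langle r\rangle$ in place of $\varrho$.*

*Proof.* Put $\mathcal C_j=\mathcal L_j-\mathcal B_j$. By (9),
$$\mathcal C_2f(x)=\int G(x-y)\Big[(1-c\,\tau B(y))f(y)+(c\,B(y)-1)\big(\Phi_f(x)-\Phi_f(y)\big)\Big]dy .$$
For $-1\le p<2$ we have $|\Phi_f'|\le C_p\|f\|_p\langle r\rangle^{1-p}$. So (7) gives
$$\|\mathcal C_jf\|_{p+1}\le C_p\|f\|_p\qquad(-1\le p<2) \tag{10}$$
for $j=2$, and likewise for $j=1$.

This gain of decay and local equicontinuity make $\mathcal C_j$ compact on the three spaces (for $X_{5/2}$, use $p=7/4$). It therefore suffices to prove injectivity. Iterating $f=-\mathcal B_j^{-1}\mathcal C_jf$ shows that every kernel element lies in $X_{5/2}\subset L^1(\mathbb R^2)$.

If $\mathcal L_1a=0$, then $|a|\le\mathcal K(b'(A_0)|a|)$. Integrating against $B$ gives $\int b(A_0)|a|\le\int A_0b'(A_0)|a|$. By (H1), $a=0$.

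If $\mathcal L_2f=0$, then $\psi=\Phi_f+\tau f=m_1\log r+m_2+o(1)$ has a limit $m\in[-\infty,\infty]$. Changing sign, assume $m<\infty$. For $t>m$, the function $\chi=\arctan((\psi-t)_+)$ is bounded and compactly supported. Test (8) with $B\chi$ and symmetrize:
$$\iint J(r,s)B(r)B(s)\,(\psi(r)-\psi(s))(\chi(r)-\chi(s))\,rs\,dr\,ds=0 .$$
Take $t_0>0$ in the support of the measure $dG$. Then $J(r,s)>0$ whenever $|r-s|<t_0<r+s$, so $\chi(r)=\chi(s)$ for such pairs. Hence $\chi$ is constant on $(t_0/2,\infty)$, and pairing with $s=t_0$ covers the remaining $r$.

So $\chi=0$ for every $t>m$. Thus $m$ is finite and $\psi\le m$. The same argument for $-f$ gives $\psi\equiv m$. Now $u=\Phi_f-m=-\tau f$ solves $D\nabla^2u=A_0u$ and tends to $0$. The maximum principle gives $f=0$.

For (a), split $u=u_1+u_2$ with $|u_1|\le\langle r\rangle^{-5/2}$ and $|u_2|\le\mu_0^{5/2}$. For (b), the analogous splitting and (10) give $\mathcal C_ju=O(\varrho^{-14/5})$. The convolutions $G*u$ and $G_1*u$ equal $u+O(\varrho^{-5/2})$ by the bound on $u'$. So does $\mathcal Ku$, by the bound on $1-c$. ∎

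**Lemma 4.** *Let $V_0=D^{-1}\mathcal L_2^{-1}\mathcal Kg(A_0)$. Then $V_0-\langle r\rangle^{-2}\in X_{5/2}$, and $\int_0^RV_0\,r\,dr-\log R\to c_0$.*

*Proof.* Lemma 2 gives $g(A_0)=D\langle r\rangle^{-2}+O(\tau\langle r\rangle^{-3})$. So the limit (6) exists, and Lemma 3 gives the first claim.

Let $\chi_R=\chi(\cdot/R)$, where $\chi$ is a smooth radial cutoff equal to $1$ near $0$. Taylor expansion gives
$$E_R:=A_0\chi_R-\mathcal K(B\chi_R)=\int G(x-y)\,c\,B(y)(\chi_R(x)-\chi_R(y))\,dy=-D\nabla^2\chi_R+O((R+r)^{-3}).$$
Take $f=DV_0$ in (8), so that $\Phi_f=O(\log^2(2+r))$. Testing with $B\chi_R$ yields
$$\int B\psi E_R=\int g(A_0)(A_0\chi_R-E_R).$$
The left side is $-D\int\Phi_f\nabla^2\chi_R+o(1)=\int f\chi_R+o(1)$, and $\int g(A_0)E_R\to0$. So the integrable function $DV_0-A_0g(A_0)$ has integral zero. ∎

## 4. Selection of the wavenumber

The next lemma is a version of Hagan's matching [H] for potentials known only up to a pointwise bound.

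**Lemma 5.** *Fix $C_0$. Let $q$ be small and let $V$ be continuous with $|V-\langle r\rangle^{-2}|\le C_0\varrho^{-5/2}$. There is a unique pair $\mu>0$, $v\in C^1[0,\infty)$ with $v$ bounded, $v(0)=0$, $\liminf_{r\to\infty}v>0$ and*
$$v'+v/r=q(v^2+V)-\mu^2/q. \tag{11}$$
*It depends continuously on $V$ under locally uniform convergence. With $R=\mu_0^{-1/2}$ and $c_V=\int_0^RVr\,dr-\log R$,*
$$\mu=2e^{c_V-\gamma_e}\mu_0\,(1+O(q^2)),\qquad|v|\le Cq\min(r,\varrho^{-9/10}),\qquad\limsup_{r\to\infty}|qv/\mu-1|\le q^3 .$$

*Proof.* Note that $c_V=O(1)$. Consider $\mu$ with $|\log(\mu/\mu_0)-c_V|\le1$.

*Inner solution.* On $[0,1]$, a contraction argument gives a regular solution with $v=O(qr)$ and $v(1)=q\int_0^1Vr\,dr+O(q^3)$. The angle $\vartheta=\arctan(rv)$ satisfies
$$r\vartheta'=q+\cos^2\vartheta\,\big[q(r^2V-1)-\mu^2r^2/q\big].$$
On $[1,R]$ we have $|r^2V-1|\le Cr^{-1/2}$, $\mu^2r^2\le C\mu_0$ and $q\log r\le\pi/4$. Hence $\vartheta=q\log r+O(q)$. So the solution exists up to $R$, and $|v|\le Cq(1+\log r)/r$. Inserting $\cos^2\vartheta=1+O(q^2(1+\log r)^2)$ gives
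$$\vartheta_{\rm in}(R)=q(\log R+c_V)+O(q^3). \tag{12}$$

*Bessel functions.* We have
$$K_{i\nu}(s)=-\frac{\pi}{\sinh\pi\nu}\operatorname{Im}\frac{(s/2)^{i\nu}P(s)}{\Gamma(1+i\nu)},\qquad P(s)=\sum_n\frac{(s^2/4)^n}{n!\,(1+i\nu)_n}.$$
For small $s$ and $\nu$, both $\log P$ and $s\partial_s\log P$ have real part $O(s^2)$ and imaginary part $O(\nu s^2)$. So, for $s$ below a small fixed $s_1$, $K_{i\nu}(s)$ is a positive multiple of $\sin\Theta$, where
$$\Theta=\nu\big(\log(2/s)-\gamma_e+O(s^2+\nu^2)\big)\ge\nu .$$
As long as $\Theta\le\pi/3$,
$$-sK_{i\nu}'/K_{i\nu}=\nu\cot\Theta+O(s^2)=O(1). \tag{13}$$
For $s\ge s_1$ and small $\nu$, the formula $K_{i\nu}(s)=\int_0^\infty e^{-s\cosh t}\cos\nu t\,dt$ shows that $K_{i\nu}>0$. It also shows that $-K_{i\nu}'/K_{i\nu}$ is uniformly bounded and tends to $1$ as $s\to\infty$.

*Outer solution.* The function $u=qv$ should solve $u'+u/r=u^2+q^2V-\mu^2$. Put $q_\pm=q(1\pm q^3)$ and $\mu_\pm=\mu(1\mp q^3)$. For $r\ge R$ we have $|V-r^{-2}|\le C\mu_0^{1/4}(r^{-2}+\mu^2)$, and therefore
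$$q_-^2r^{-2}-\mu_-^2<q^2V-\mu^2<q_+^2r^{-2}-\mu_+^2 .$$
The Riccati equations with the two outer potentials are solved by $u_\pm=-\partial_r\log K_{iq_\pm}(\mu_\pm r)$. At $r=R$ we have $\Theta=\pi/4+O(q)$. So $u_\pm$ are defined on $[R,\infty)$, satisfy $|u_\pm|\le C/\varrho$, and tend to $\mu_\pm$.

Solve backwards from $u(n)=\mu$ and let $n\to\infty$. By comparison, this gives a solution with $u_+\le u\le u_-$ on $[R,\infty)$. The difference $d$ of two such solutions satisfies $(rd)'=(u_1+u_2)\,rd$, so it grows exponentially unless it vanishes. Hence $u$ is unique, and thus continuous in $\mu$.

Since $\varrho\ge R$ here, $|v|\le C/(q\varrho)\le q\varrho^{-9/10}$. By (13),
$$\vartheta_{\rm out}(R)=\pi/2-q\big(\log(2/(\mu R))-\gamma_e\big)+O(q^3).$$

*Matching.* Subtracting (12),
$$\vartheta_{\rm out}(R)-\vartheta_{\rm in}(R)=q\big[\log(\mu/\mu_0)-\log2+\gamma_e-c_V+O(q^2)\big].$$
The intermediate value theorem gives $\mu$, with all the stated bounds.

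For any pair as in the statement, $y=\exp(-q\int_0^rv)$ is a positive, exponentially decaying solution of $\nabla^2y+q^2Vy=\mu^2y$. By Green's formula two such solutions have the same $\mu$, and then their Wronskian vanishes. This proves uniqueness. Continuity in $V$ follows from compactness and uniqueness, since the bound $qv\ge u_+$ passes to limits. ∎

## 5. Proof of Theorem 1

### 5.1 Existence

Let $\mathcal S$ be the set of continuous $\zeta=\zeta_1+i\zeta_2$ with $|\zeta|\le q^{5/4}\varrho^{-5/2}$. It is closed and convex in $X_{-1}\oplus iX_{-1}$, and convergence in $\mathcal S$ is locally uniform convergence.

Given $\zeta\in\mathcal S$, apply Lemma 5 to $V=V_0+\zeta_2/(qD)$ and set
$$\sigma=\frac{D\mu^2}{q^2},\qquad a=-\frac{Dv^2}{1-\ell}+\zeta_1,\qquad f=qDV_0+q(Dv^2-\sigma)+\zeta_2,\qquad\xi=a+if .$$
Equation (11) says precisely that $\Phi:=-\int_0^rv$ equals $\Phi_f$. Our candidate solution is
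$$W=e^{i\Phi}(A_0+\xi).$$
Lemma 5 gives
$$|v|\le Cq\varrho^{-9/10},\qquad|\xi|+|v'|+|v|/r\le C_1q\varrho^{-9/5},\qquad\sigma\le q^2\varrho^{-9/5}. \tag{14}$$

**Expansion of the response.** We claim that $Z=H(A_0+\xi)$ satisfies
$$Z=B+b'(A_0)a+i\tau Bf+iq\big(g(A_0)-(1-\ell)a-\sigma\big)+O\big((q\tau)^{3/2}\varrho^{-18/5}\big). \tag{15}$$

Where $A_0\le2C_1q$, we have $q\tau\ge C^{-1}$ and $\varrho\le C$. Each term in (15) is then $O(q\tau)$, so (15) holds.

Elsewhere $|\xi|\le A_0/2$ and $q\tau\le C$. Apply (H2) at $\tilde W=A_0+\xi$. Its error is $O(q^2\tau^2\varrho^{-18/5})$. Taylor's theorem and (H1) give
$$b(|\tilde W|)\tilde W/|\tilde W|=B+b'(A_0)a+i\tau Bf+O(\tau^2|\xi|^2),$$
$$(g(|\tilde W|)-\sigma)\tilde W/|\tilde W|=g(A_0)-(1-\ell)a-\sigma+O\big(\tau^2\langle r\rangle^{-2}|\xi|+\tau^3|\xi|^2+\sigma\tau|\xi|\big).$$
The total error in $Z$ is $O((q\tau)^2\varrho^{-18/5})$, which proves (15).

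**The residual.** With $\delta=\Phi(x)-\Phi(y)$, equation (5) is equivalent to the vanishing of
$$\mathcal E(\zeta)(x)=\int G(x-y)\,c\,e^{-i\delta}Z(y)\,dy-A_0(x)-\xi(x).$$
By (14) and (15), $|\delta|\le Cq\varrho(x)^{-9/10}\langle x-y\rangle^2$ and $|Z-B|\le Cq\tau^{3/2}\varrho^{-9/5}$. Write
$$e^{-i\delta}Z=Z-i\delta B-\tfrac12\delta^2B+O(|\delta|^3+|\delta||Z-B|).$$
By (7), the last term contributes $O(q^2\varrho^{-27/10})$. The bound on the Hessian of $\Phi$ in (14) gives $\frac12\int G\,cB\,\delta^2=Dv^2+O(q^2\varrho^{-27/10})$. Also $\int G\,cB\,\delta=A_0\Phi-\mathcal K(B\Phi)$. Using (15) and (7), we obtain
$$\mathcal E=-\mathcal L_1a-Dv^2-i\mathcal L_2f+iq\,\mathcal K\big(g(A_0)-(1-\ell)a-\sigma\big)+O(q^{3/2}\varrho^{-5/2}).$$

Lemma 3(b) applies to fixed multiples of $v^2/q^2$ and $\sigma/q^2$. So, up to errors $O(q^2\varrho^{-5/2})$,
$$\mathcal L_1a=-Dv^2+\mathcal L_1\zeta_1,\qquad \mathcal L_2f=q\mathcal Kg(A_0)+q(Dv^2-\sigma)+\mathcal L_2\zeta_2,$$
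$$q\,\mathcal K(-(1-\ell)a-\sigma)=q(Dv^2-\sigma).$$
The leading terms cancel. With $\mathcal L\zeta=\mathcal L_1\zeta_1+i\mathcal L_2\zeta_2$, we get
$$\mathcal R(\zeta):=\mathcal E(\zeta)+\mathcal L\zeta=O(q^{3/2}\varrho^{-5/2}). \tag{16}$$

**The fixed point.** By Lemma 3(a), $\mathcal L^{-1}\mathcal R$ maps $\mathcal S$ into itself for small $q$.

In $\mathcal R(\zeta)$, the two occurrences of $\zeta$ outside integrals cancel. What remains is built from convolutions, fixed continuous functions, and the locally uniformly Lipschitz functions $v,\Phi,\Phi_{\zeta_2}$. So $\mathcal R(\mathcal S)$ is bounded and locally equicontinuous, hence precompact in the $X_{-1}$ norm. The map $\mathcal R$ is continuous by Lemma 5 and dominated convergence, and $\mathcal L^{-1}$ is bounded in that norm.

Schauder's theorem gives a fixed point, which satisfies $\mathcal E(\zeta)=0$. Thus $W$ solves (5). Then $W(0)=0$, so $H(W)e^{i\theta}$ is continuous and $We^{i\theta}\in C^1$. By (16), $\zeta=O(q^{3/2}\varrho^{-5/2})$. Lemma 4 then gives $c_V=c_0+O(\sqrt q)$.

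### 5.2 The far field

Put $\kappa=\mu/q$ and $\eta=\mu_0^{9/5}$. Then $\kappa^2+\sigma\le\eta\le\kappa$, and $\eta/\mu\to0$ as $q\to0$.

The functions $\xi$ and $v$ are Lipschitz. So along any $r_n\to\infty$, a subsequence of $(\xi,v)(r_n+\cdot)$ converges locally uniformly. Regard the limit as a function of $x_1$ on the plane. It satisfies
$$1+\xi(x)=\int G(x-y)e^{-i\delta}H(1+\xi(y))\,dy,\qquad\delta=\int_{x_1}^{y_1}v,\qquad Dv'=\operatorname{Im}\xi, \tag{17}$$
with $|\xi|\le\eta$ and $|v/\kappa-1|\le q^3$.

*Claim: (17) has at most one solution with these bounds.*

Let $\tilde\xi=\tilde a+i\tilde f$, $\tilde v$ and $\tilde\delta$ be the differences of two solutions. Let $\bar v$ and $\bar\delta$ be their averages. In sup norms, put $\mathsf e=\kappa\|\tilde\xi\|+\eta\|\tilde v\|$.

Evaluating (H2) at $A=1$ and $A=1+\eta$ gives $h(1)=1+O(\eta)$ and $h'(1)=\ell-iq(1-\ell)+O(\eta)$. Hence the difference of the two values of $H$ is $\ell\tilde a+i\tilde f-iq(1-\ell)\tilde a+O(\eta\|\tilde\xi\|)$. The difference of the two exponentials is $-i\tilde\delta-\bar\delta\tilde\delta+O(\kappa^2\|\tilde v\||x-y|^3)$.

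We have $\int G\tilde\delta=G_1*\tilde f$ by (9), and $\int G\bar\delta\tilde\delta=2D\bar v\tilde v+O(\mathsf e)$. Therefore
$$\mathcal B_1\tilde a=-2D\bar v\tilde v+O(\mathsf e),\qquad\mathcal B_2\tilde f=-q(1-\ell)\,G*\tilde a+O(\mathsf e).$$
The function $\bar v\tilde v$ has Lipschitz constant $O(\mathsf e)$. So $G*$ and $\mathcal B_j^{-1}$ act on it as multiplication by their total masses, up to $O(\mathsf e)$. This gives
$$\tilde a=-\frac{2D}{1-\ell}\bar v\tilde v+O(\mathsf e),\qquad D\tilde v'=\tilde f=2qD\bar v\tilde v+O(\mathsf e).$$
It follows that $\|\tilde\xi\|\le C\kappa\|\tilde v\|$, and so $\mathsf e\le C\eta\|\tilde v\|$. Since $2q\bar v\ge\mu$ and $\tilde v$ is bounded, integrating the equation for $\tilde v$ from $+\infty$ gives $\|\tilde v\|\le C(\eta/\mu)\|\tilde v\|$. This proves the claim.

Translates of a solution are solutions, so the unique solution is constant. Thus $v(r)\to k$ and $A_0+\xi\to A_\infty$, where $A_\infty$ is real and $A_\infty=\hat G(k)h(A_\infty)$. The relation $k=(\mu/q)(1+O(q^3))$ and Lemma 5 give (3).

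Finally, differentiate (5) by putting the derivative on $G$. Dominated convergence gives $e^{-i\Phi}W'\to-ik\hat G(k)h(A_\infty)=-ikA_\infty$. Hence $\Psi'\to-k$.

### 5.3 The core

The function $Be^{i\theta}$ is bounded, and continuous away from $0$. Since $\nabla G$ is a finite measure without atoms, $A_0\in C^1$. Lemma 2 gives $A_0'(0)>0$.

As $q\to0$, $H(W)\to B$ boundedly, and locally uniformly on $r>0$. The same property of $\nabla G$ gives $W\to A_0$ in $C^1[0,1]$.

So on a small fixed interval $(0,r_0]$, both $W'$ and $W/r$ are close to $A_0'(0)$. There $|W|'=\operatorname{Re}(\bar WW')/|W|>0$. For $r\ge r_0$, $|W|\ge A_0-Cq$ is bounded below by a positive constant. This proves that $W\ne0$ for $r>0$, and it proves statement 3. ∎

## 6. Proofs of Theorems A and B

### Theorem A

Put $q=\tan\alpha$ and $\Delta=\omega-\Omega=(1-\sigma)\sin\alpha$. In the rotating frame, an oscillator in a real field $A$ obeys $\dot\psi=\Delta-A\sin(\psi+\alpha)$.

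For $A\ge\Delta$, take the point mass at the equilibrium with $\cos(\psi+\alpha)\ge0$. For $A<\Delta$ the oscillator drifts, and we take the invariant density, proportional to $1/\dot\psi$. As in [SK], the mean of $e^{i\psi}$ is $h(A)=e^{-i\alpha}S(\Delta/A)$, where
$$S(t)=\sqrt{1-t^2}+it\quad(t\le1),\qquad S(t)=i\big(t-\sqrt{t^2-1}\big)\quad(t\ge1).$$

The function $S$ is bounded and continuous, and smooth on $[0,\frac12]$. So its first-order Taylor expansion at $t=\sin\alpha$ has a quadratic error on all of $[0,\infty)$:
$$h(A)=1+iq\,\frac{1-A-\sigma}A+O\Big(q^2\frac{(1-A-\sigma)^2}{A^2}\Big).$$
Thus (H1) and (H2) hold with $b=1$ and $g=(1-A)/A$, and Theorem 1 applies.

The number $h(A_\infty)$ is positive and has modulus $1$. Hence $\Delta=A_\infty\sin\alpha$ and $A_\infty=\hat G(k)$. The core radius follows from $A_c=\Delta$ and
$$A_0'(0)=\int G\,\partial_1(\cos\theta)\,dx=\pi\int_0^\infty G\,dr .$$

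It remains to compute $c_0$. We have $A_0g(A_0)=1-A_0=\int G(y)(1-c(x,x-y))\,dy$. For fixed $y$, use elliptic coordinates with foci $0$ and $y$. The focal distances are $r_{1,2}=\frac{|y|}2(\cosh u\pm\cos\vartheta)$, and
$$dx=r_1r_2\,du\,d\vartheta,\qquad1-c(x,x-y)=\frac{|y|^2\sin^2\vartheta}{2r_1r_2}.$$
The disc $|x|\le R$ lies between the ellipses $r_1+r_2\le2R\mp|y|$. Therefore
$$\int_{|x|\le R}(1-c(x,x-y))\,dx=\frac\pi2|y|^2\Big(\log\frac{4R}{|y|}+o(1)\Big).$$
For $R\ge1$, the $o(1)$ term is bounded by $C(1+\log_+|y|)$. Integrating against $G$ gives $c_0=\log(4/L_G)$. Since $1/q=1/\alpha+O(\alpha)$, statement 3 follows from (3). ∎

### Theorem B

Put $p_0=1-\lambda$, $p_1=1-\lambda\sigma$, $\Omega=-qp_1$ and $u=e^{i\Omega t}w$. An oscillator in the field $W$ obeys
$$\dot w=N(w,W):=(p_0-|w|^2)w+iq(p_1-|w|^2)w+\lambda W .$$
For $W=A$, the equilibria correspond to the roots $p=|w|^2$ of
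$$P(p):=p\big[(p-p_0)^2+q^2(p_1-p)^2\big]=\lambda^2A^2,\qquad w=\frac{\lambda A}{(p-p_0)-iq(p_1-p)} .$$
The divergence of $N$ is $2p_0-4|w|^2$. The Jacobian determinant at an equilibrium is $P'(p)$.

*Case $\lambda\ge1$.* For any real $p_1$ and $q^2<3$, we have $P'\ge(3-q^2)p^2+q^2(p_1-2p)^2$. So the equilibrium is unique. Forward orbits are bounded, and the divergence is negative off the origin. By Bendixson's criterion and the Poincaré–Bendixson theorem, the equilibrium attracts every orbit. This proves the last assertion of the theorem.

Let $h(A)$ be this equilibrium. For small $q$ and $\sigma\le q$, $P'>0$ on $[0,\infty)$. So $H$ is smooth, and $u=H(W)e^{i(\theta+\Omega t)}$ is a $C^1$ solution of (2) whenever $W$ solves (5).

*Case $\lambda<1$.* The cubic $P$ has a local maximum at $p_0/3+O(q^2)$ and a local minimum at $p_+=p_0+O(q^2)$. Put
$$A_c=\sqrt{P(p_+)}/\lambda=q\sqrt{1-\lambda}\,(1+O(q)).$$
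For $A\ge A_c$, let $h(A)$ be the equilibrium with $p\ge p_+$. It is a hyperbolic sink for $A>A_c$.

For $A\le A_c$, consider the annulus $\mathcal A=\{\frac34p_0\le|w|^2\le2p_0\}$. When $q=A=0$, the circle $|w|^2=p_0$ is normally hyperbolic and attracts $\mathcal A$. Such a circle persists under $C^1$-small perturbations [F]. So $\mathcal A$ is strictly forward invariant, and all its orbits approach an invariant circle around $0$.

This circle carries no equilibrium if $A<A_c$, and exactly one if $A=A_c$. In both cases **$\mathcal A$ supports a unique invariant probability measure.** Let $h(A)$ be its mean. Uniqueness shows that $h$ is continuous in $(A,\sigma)$, that $h(0)=0$, and that the two definitions agree at $A_c$. The oscillator drifts exactly when $A<A_c$.

*Verification of the hypotheses.* Define $b\ge\sqrt{(p_0)_+}$ and $g$ by
$$b\,(b^2-1+\lambda)=\lambda A,\qquad g=\frac{b^2(1-b^2)}{\lambda A}. \tag{18}$$
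Then $b$ is increasing and concave, with $Ab'/b=(b^2-p_0)/(3b^2-p_0)<1$. Also $\ell=\lambda/(\lambda+2)$ and $g'(1)=-(1-\ell)$. For $\lambda\ne1$, $b$ is smooth on $[0,2]$, and for $\lambda=1$, $b=A^{1/3}$. So (H1) holds.

Fix a large $M$. For $A\le Mq$, the inequality in (H2) follows from the boundedness of $h$. For $A\ge Mq$, look for an equilibrium $\rho e^{i\vartheta}$ with
$$\rho=b(A\cos\vartheta),\qquad\sin\vartheta=\frac q{\lambda A}\,\rho\,(p_1-\rho^2).$$
For $|\vartheta|\le\pi/4$, the last expression and its $\vartheta$-derivative are $O(1/M)$. So there is a unique solution in this range, and it is uniformly $C^2$ for $A\in[\frac12,2]$. It equals $h(A)$: for $\lambda<1$ this holds because $\rho^2-p_0\ge A/C$, which forces $\rho^2>p_+$.

Since $\rho=b(A)+O(\vartheta^2)$, we get $|\vartheta|\le Cq(|1-A|+\sigma)/A$ and
$$h=b+iq\,(g-\sigma b^2/A)+O(\vartheta^2).$$
As $|b^2/A-1|\le C|1-A|/A$, (H2) follows.

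Apply Theorem 1. Since $h(A_\infty)$ is real, $h(A_\infty)^2=p_1$ and $A_\infty=(1-\sigma)h(A_\infty)$. Hence $\sigma=1-\hat G(k)$, which gives the formula for $\Omega$. ∎

## 7. Proof of Theorem C

Fix a small $q$. From now on constants may depend on $q$ and on the system, and $\varepsilon$ is chosen last. A periodically forced core oscillator can have many invariant measures, so we use a set-valued response.

**Step 1: one oscillator.** Put $\Omega=\omega(\varepsilon^2)-\varepsilon^2qp_1$ and $s=\theta+\Omega t$. Write the mean field as $\varepsilon(We^{is}+Y(s))$, where $Y$ has no $e^{is}$ component and $|Y|\le\sqrt\varepsilon$. Substituting $U=T(\varepsilon e^{is}w,\varepsilon^2)$ gives, for bounded $w$,
$$\dot w=\varepsilon^2\big[N(w,W)+\lambda'e^{-2is}(\bar W-\bar w)+e^{-is}\mathsf MY+O(\varepsilon)\big].$$
Replacing $w$ by $w+\varepsilon^2\lambda'e^{-2is}(\bar W-\bar w)/(2i\Omega)$ removes the second term. We obtain
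$$\dot w=\varepsilon^2\big[N(w,W)+E(w,W,s,Y(s))\big],\qquad U/\varepsilon=e^{is}w+O(\varepsilon). \tag{19}$$
Here $E$, $\partial_wE$ and $\partial_WE$ are $O(\sqrt\varepsilon)$, and $\partial_YE=O(1)$. The $O(\varepsilon)$ bound holds in $C^1$ with respect to $(w,W,s)$.

On compact parameter sets where $H(W)$ is a hyperbolic sink, variation of constants and a contraction give a unique periodic solution $w_*$ of (19) near $H(W)$. The difference $w_*-H(W)$ is $O(\sqrt\varepsilon)$. Its Lipschitz constant is $O(\sqrt\varepsilon)$ in $W$ and $O(1)$ in $Y$.

**Step 2: admissible laws.** Let $\eta_0=q^{3/2}\mu_0^{5/2}$. For $\lambda>1$, the only admissible law is the point mass on $w_*$.

For $\lambda<1$, take a small $d\in(0,q^2]$. Call a probability measure $\nu$ *admissible* if it is invariant under the period map of (19) and:

- (a) $|\int w\,d\nu-H(W)|\le\eta_0$;
- (b) if $|W|>A_c+d$, then $\nu$ is the point mass on $w_*$;
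- (c) if $|W|<A_c+2d$, then $\nu$ is supported in $\mathcal A$.

The admissible measures form a compact convex set. Their graph over $(W,Y,\sigma)$ is closed, because (b) and (c) are imposed on open sets of parameters.

This set is nonempty if $d$, and then $\varepsilon$, are small. For $|W|>A_c+d$, take the point mass. For $|W|\le A_c+d$, the annulus $\mathcal A$ is forward invariant and so carries an invariant measure.

Such a measure satisfies (a). Otherwise take counterexamples with $d,\varepsilon\to0$. The period map is $w+2\pi\varepsilon^2|\Omega|^{-1}(N+o(1))$. So a weak limit $\nu$ satisfies $\int N\cdot\nabla\varphi\,d\nu=0$ for all smooth $\varphi$. It is therefore invariant under the flow of $N$ on $\mathcal A$, with $|W|\le A_c$. By the uniqueness in Section 6 its mean is $H(W)$, a contradiction.

For admissible $\nu$, let $\mathcal Z(s)$ be the mean of $U/\varepsilon$ at phase $s$. It is affine in $\nu$ and uniformly Lipschitz in $s$. Split off its first harmonic. By (19),
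$$\mathcal Z=ze^{is}+\mathcal Z^\perp,\qquad|z-H(W)|\le2\eta_0,\qquad|\mathcal Z^\perp|\le C\varepsilon .$$

**Step 3: the fixed point.** Regard $(r,s)$ as polar coordinates. Self-consistency means $W=\mathcal Kz$ and $Y=G*\mathcal Z^\perp$.

Take $\zeta\in\mathcal S$ and a continuous $Y(r,s)$ as in Step 1, with norm $\sup|Y|/\langle r\rangle$. Define $\Phi,W,\sigma$ from $\zeta$ as in Section 5.1. Assign to $(\zeta,Y)$ the set of pairs
$$\Big(\mathcal L^{-1}\big[\mathcal R(\zeta)+e^{-i\Phi}\mathcal K(z-H(W))\big],\;G*\mathcal Z^\perp\Big),$$
where $r\mapsto\mathcal Z(r,\cdot)$ ranges over measurable admissible responses. These exist because a closed-graph map with nonempty values in a compact metric space has a Borel selection.

The added term is at most $2\eta_0\le2q^{3/2}\varrho^{-5/2}$. So the map preserves its domain. It has nonempty convex values, and its range is precompact as in Section 5.1.

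Its graph is closed. Indeed, along a convergent sequence of inputs, a subsequence of the responses converges weak-$*$ in $L^\infty$. By Mazur's lemma, convex combinations of its tails converge in $L^2(S^1)$ for almost every $r$. By convexity and the closed graph in Step 2, the limit is admissible for almost every $r$. The convolutions pass to the limit.

A closed-graph self-map of a closed convex subset of a Banach space, with nonempty convex values and precompact range, has a fixed point [BK]. This gives a rotating state, again with $\zeta=O(q^{3/2}\varrho^{-5/2})$ uniformly in $q$.

**Step 4: the far field.** For large $r$, the response is the single-valued one given by $w_*$, and it commutes with shifts in $s$. Put $\hat Y(r,s)=Y(r,s-\Phi(r))$, which is Lipschitz. Limits of translates of $(\xi,v,\hat Y)$ satisfy (17), with $H(1+\xi)$ replaced by $z[1+\xi,\hat Y]$, together with
$$\hat Y(x,s)=\int G(x-y)\,\mathcal Z^\perp[1+\xi(y),\hat Y(y,\cdot)](s-\delta)\,dy .$$

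By (19), $w_*$ and its variations change by a relative amount $O(\varepsilon^2)$ over one period. So $\mathcal Z^\perp$ has Lipschitz constant $O(\varepsilon)$ in $(W,Y,s)$. For two solutions, the difference of $\hat Y$ is therefore $O(\varepsilon)(\|\tilde\xi\|+\|\tilde v\|)$.

By Step 1, the difference equation in Section 5.2 acquires an extra error $O(\sqrt\varepsilon)(\|\tilde\xi\|+\|\tilde v\|)$. This is at most $\mathsf e$ for small $\varepsilon$. So the limit is again unique and independent of $x$. It defines the plane wave $\mathcal W_\infty$, and (3) holds.

**Step 5: the core.** If $\lambda>1$, every oscillator follows $w_*$, which depends continuously on $r$.

Let $\lambda<1$. As in Section 5.3, $W'\to A_0'$ in $L^\infty(0,1)$ as $q\to0$. Since $d\le q^2$, there are $r_\pm\sim A_c/A_0'(0)$ with $|W|\le A_c-d$ for $r<r_-$ and $|W|>A_c+d$ for $r>r_+$. In the outer region the oscillators are locked by (b).

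In the inner region, every orbit of $N$ in $\mathcal A$ approaches a cycle winding around $0$. By compactness, $\arg w$ advances by at least $2$, in a fixed direction, within a uniformly bounded time. For small $\varepsilon$, orbits of (19) stay in $\mathcal A$ and advance by at least $1$ over the same interval of the slow time $\varepsilon^2t$. Iterating shows that these oscillators drift. ∎
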